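\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\blacksquare$}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\begin{center}
{\Large\bf On the Least Discrepancy of\\[4pt] Almost All Quasi-progressions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Roth [4] proved that every $2$-colouring of $\{0,1,\ldots,n\}$ leaves some arithmetic progression with discrepancy of order at least $n^{1/4}$, and Matou\v{s}ek and Spencer [11] found colourings that do no worse. For the homogeneous progressions $\{0,d,2d,\ldots\}$, even the unboundedness of the discrepancy, conjectured by Erd\H{o}s, had to wait for Tao [14]. In Tao's theorem the offending difference $d$ must be allowed to change with $n$. Indeed, Beck [8] showed that any countable family of increasing sequences of positive integers admits a $2$-colouring whose partial sums along each sequence are bounded, the bound depending on the sequence.

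We study an uncountable family, in which a typical fixed member does become unbalanced, and we determine how slowly this can happen. A {\em partial colouring} is a map $\chi$ from the non-negative integers to $\{-1,0,1\}$. The integers with $\chi(m)\ne0$ are {\em coloured}, and $\chi$ is a $2$-colouring if all of them are. Two examples will turn out to be extremal:
$$\chi_2(2k)=1;\quad \chi_2(2k+1)=-1$$
$$\chi_4(4k+1)=1;\quad \chi_4(4k+3)=-1;\quad \chi_4(2k)=0$$

For real $\alpha\ge1$ and integers $0\le s\le t$, the {\em quasi-progression} $Q(\alpha;s,t)$ consists of the numbers $\lfloor k\alpha\rfloor$ with $s\le k\le t$. Its discrepancy is $|\sum_{k=s}^t\chi(\lfloor k\alpha\rfloor)|$. We write $D_\alpha(n)$ for the largest discrepancy of a $Q(\alpha;s,t)$ lying in $\{0,1,\ldots,n\}$.

Throughout, $e(x)=e^{2\pi ix}$, $\psi(x)=x-\lfloor x\rfloor-1/2$, $\|x\|$ is the distance from $x$ to the nearest integer, $\mu$ is Lebesgue measure, and logarithms are natural. If $\theta=1/\alpha$ is irrational, the indicator of the event that $m\ge1$ has the form $\lfloor k\alpha\rfloor$ is
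\begin{equation}\label{ind}
\lfloor(m+1)\theta\rfloor-\lfloor m\theta\rfloor=\theta+\psi(m\theta)-\psi(m\theta+\theta).
\end{equation}

We first show that a colouring cannot balance more than the countably many $\alpha$ that Beck's construction can accommodate. Schmidt [5] proved a countability theorem of this kind for the intervals $[0,x)$ on which a given sequence of points has bounded discrepancy.

{\bf Theorem 1} If the coloured integers have positive upper density, then $D_\alpha(n)\to\infty$ for all but countably many $\alpha\ge1$.

{\bf Proof} Choose $N_i\to\infty$ such that the mean $\Av b_m=\lim N_i^{-1}\sum_{m\le N_i}b_m$ exists for every finite product $b$ of shifts of $\chi$, and $\Av\chi(m)^2>0$. By Herglotz's theorem, each such $b$ has a finite positive measure $\sigma_b$ on the circle with $\Av b_mb_{m+d}=\int e(d\beta)\,d\sigma_b(\beta)$. For real $y$ and any $L$,
$$\limsup_{i\to\infty}\Big|\frac1{N_i}\sum_{m\le N_i}b_me(my)\Big|^2\le\Av\Big|\frac1L\sum_{j=1}^Lb_{m+j}e(jy)\Big|^2,$$
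and the right side tends to $\sigma_b(\{-y\})$ as $L\to\infty$. There are only countably many atoms. Hence all but countably many $\theta\in(0,1)$ are irrational and satisfy $\Av\chi(m)\chi(m+d)e(hm\theta)=0$ for all $d\ge0$ and $h\ne0$.

Fix such a $\theta$. For every Riemann integrable $f$ of period $1$, approximation by trigonometric polynomials gives
$$\Av\chi(m)\chi(m+d)f(m\theta)=\int_0^1f(x)\,dx\int e(d\beta)\,d\sigma_\chi(\beta).$$
Let $g(x)=\theta+\psi(x)-\psi(x+\theta)$, so that $\hat g(0)=\theta$ and $|\hat g(h)|=|\sin\pi h\theta|/(\pi|h|)$ for $h\ne0$. Taking $f(x)=g(x)g(x+d\theta)$, we find
$$\Av\Big|\sum_{j=1}^L\chi(m+j)g((m+j)\theta)\Big|^2=\int\sum_h|\hat g(h)|^2\Big|\sum_{j=1}^Le(j(h\theta+\beta))\Big|^2d\sigma_\chi(\beta).$$
If $D_{1/\theta}(n)$ is bounded, then by (\ref{ind}) the left side is bounded in $L$. Averaging over $L$ and using Fatou's lemma, we get
$$\int\sum_h\frac{|\hat g(h)|^2}{\sin^2\pi(h\theta+\beta)}\,d\sigma_\chi(\beta)<\infty.$$
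But $\sigma_\chi\ne0$, and the integrand is infinite everywhere. This is obvious if some $h\theta+\beta$ is an integer. Otherwise Minkowski's theorem [2, Chapter III] supplies infinitely many $h$ with $|h|\,\|h\theta+\beta\|<1/4$, and along these $|\sin\pi h\theta|\to|\sin\pi\beta|>0$. \qed

We turn to the rate of growth. Beck [9] proved that, under any $2$-colouring, almost every $\alpha$ has $D_\alpha(n)\ge\log^*n$ infinitely often, where $\log^*$ is the inverse of the tower function. Vijay [13], extending an argument of Hochberg [12], raised this to $(\log n)^{1/4-o(1)}$, again infinitely often, and allowed partial colourings of positive density. In the other direction, the sums arising from $\chi_2$ are ergodic sums of a circle rotation. A limit law of Borda [15] implies that for this colouring $D_\alpha(n)/(\log n\log\log n)$ tends to $4/\pi^2$ in measure on bounded intervals.

Our main theorem says that no $2$-colouring does better than $\chi_2$, even along a subsequence of $n$ depending on $\alpha$. Thus the bound holds for all large $n$, and both its order and its constant are best possible.

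{\bf Theorem 2} Let $\chi$ be a partial colouring which, for some constant $B>0$ and all large $n$, colours at least $n/(\log n)^B$ of the integers $1,\ldots,n$. Put $\kappa=2$ if $\chi$ is a $2$-colouring, and $\kappa=1$ otherwise. Then, for almost every $\alpha\in[1,\infty)$,
$$\liminf_{n\to\infty}\frac{D_\alpha(n)}{\log n\,\log\log n}\ \ge\ \frac{2\kappa}{\pi^2}.$$
Equality holds almost everywhere for $\chi_2$, where the constant is $4/\pi^2$, and for $\chi_4$, where it is $2/\pi^2$.

{\bf Proof} Let $N_k=2^{\lceil\exp(k^{2/3})\rceil}$. Then $\sum(\log\log N_k)^{-2}$ converges, so the Main Lemma below and the Borel--Cantelli lemma give the inequality along the sequence $N_k$. It follows for all $n$, since $D_\alpha(n)$ is non-decreasing and $\log N_{k+1}\sim\log N_k$.

The two examples need only a classical continued fraction argument. For $j=2,4$ we have $\chi_j(\lfloor k\alpha\rfloor)=f_j(k\omega)$, where $\omega=\alpha/j$ and
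$$f_2(x)=2\psi(x+\tfrac12)-2\psi(x),\qquad f_4(x)=\tfrac12f_2(x)+\tfrac12f_2(x-\tfrac14).$$
The identity $\sum_{s=0}^{q-1}\psi(x+s/q)=\psi(qx)$ shows that $\sum_{s=0}^{q-1}f_j(x+s/q)$ vanishes for even $q$ and is a translate of $f_j(qx)$ for odd $q$. In the latter case its integral over any interval is at most $\kappa/(4q)$ in absolute value.

Let $p_i/q_i$ be the convergents of the irrational number $\omega$. Any $n+1$ or fewer consecutive values of $k$ split greedily into $O(\log n)$ runs, at most one for each $q_i\le n+1$, of lengths $b_iq_i\le q_{i+1}$. Drop the index and put $\eta=q\omega-p$, so that $b|\eta|\le1/q$. The sum over a run is, for some $x$,
$$\sum_{s=0}^{q-1}\sum_{r=0}^{b-1}f_j\Big(x+\frac{sp}q+\Big(r+\frac sq\Big)\eta\Big)=\frac1\eta\int_0^{b\eta}\sum_{s=0}^{q-1}f_j\Big(x+\frac{sp}q+y\Big)dy+O(1),$$
because the inner sums are Riemann sums over $q$ non-overlapping arcs. Consequently
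\begin{equation}\label{upper}
D_\alpha(n)\le\frac\kappa4\sum_{q_i\le n+1,\ q_i\ {\rm odd}}\frac1{q_i|q_i\omega-p_i|}+O(\log n).
\end{equation}
Let $\omega$ range over an interval of length $1$. Outside a set of measure $O(1/\log\log n)$, every term of this sum lies between $1$ and $\log n\log\log n$. Over the remaining set the sum has integral at most
$$\sum_{q\le n+1,\ q\ {\rm odd}}\frac{2\varphi(q)}{q^2}\log(\log n\log\log n)\sim\frac8{\pi^2}\log n\log\log n,$$
where $\varphi$ is Euler's function. Apply Fatou's lemma along a sequence of $n$ for which the excluded measures are summable. It shows that the lower limit in the theorem has mean at most $2\kappa/\pi^2$. Being at least $2\kappa/\pi^2$ almost everywhere, it has this value almost everywhere. \qed

By (\ref{upper}), both examples have $D_\alpha(n)=O(\log n)$ for every badly approximable $\alpha$. So the exceptional set in Theorem 2, unlike that in Theorem 1, can have full Hausdorff dimension. The rest of the paper is devoted to the Main Lemma.

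{\bf Main Lemma} Let $\chi$, $B$ and $\kappa$ be as in Theorem 2, and let $0<\epsilon<1/10$. If $N$ is a sufficiently large power of $2$, the set of $\theta\in[\epsilon,1]$ with
$$D_{1/\theta}(N)\le(2\kappa/\pi^2-\epsilon)\log N\log\log N$$
has measure less than $(\log\log N)^{-2}$.

{\em Remark:} We follow the mean oscillation of the partial sums over blocks of increasing length, and add up its increments. This device comes from Schmidt's work [6] on irregularities of distribution. To bound an increment, we test the partial sums against the colour changes of $\chi$ itself. The outcome is a sum of cotangents whose coefficients are non-negative and have a known total. By a theorem of Boole [1], such a sum has a Cauchy distribution depending on that total alone. This is why one constant serves for all colourings.

{\bf Proof} Put $\ell=\log N$ and $\lambda=\log\ell$. Let $E$ consist of the irrational points of the set in question, and suppose that $\mu(E)\ge\lambda^{-2}$. Implied constants depend at most on $B$ and $\epsilon$. We use the parameters
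$$K_i=2^{\lceil\lambda^{5i}\rceil},\qquad 1\le i\le6.$$
For large $N$, each of $\ell,K_1,\ldots,K_6,e^{\sqrt\ell}$ exceeds any fixed power of its predecessor. For sequences we write $\langle f,g\rangle=\sum_{t=1}^Nf(t)g(t)$ and $\nabla f(t)=f(t)-f(t+1)$.

For $1\le m,t\le N$, define
$$c_m=\chi(m)-\chi(m-1),\qquad X(t)=\sum_{m=1}^t\chi(m),$$
$$F(t,\theta)=\theta X(t)+\sum_{m=1}^tc_m\psi(m\theta).$$
Note that $c_m^2\ge\kappa|c_m|$ and that $c$ has bounded partial sums. By (\ref{ind}), the sum of $\chi$ over the terms $\lfloor k/\theta\rfloor$ in $[1,t]$ equals $F(t,\theta)+\chi(0)\psi(\theta)-\chi(t)\psi((t+1)\theta)$. In particular $|F|\le\ell^2$ on $E$.

An interval of $s$ integers contains at least $\theta s-1$ of the terms $\lfloor k/\theta\rfloor$. As $E$ is non-empty, a run of equal non-zero colours in $[1,N]$ therefore has length $O(\ell^2)$, and so $\sum c_m^2\gg N\ell^{-B-2}$. We introduce the weights
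$$w_t=c_t^2+\frac1{K_1},\qquad W=\sum_{t=1}^Nw_t\sim\sum_{m=1}^Nc_m^2\gg N\ell^{-B-2}.$$

For a power of two $T\le N$, divide $\{1,\ldots,N\}$ into {\em blocks} of $T$ consecutive integers. Let $M_T^+(t,\theta)$ and $M_T^-(t,\theta)$ be the maximum and minimum of $F(\cdot,\theta)$ on the block containing $t$. The mean oscillation
$$\Phi(T)=\Phi(T,\theta)=\frac1W\langle w,M_T^+-M_T^-\rangle$$
is non-decreasing in $T$, and
\begin{equation}\label{ends}
\Phi(1)=0,\qquad\Phi(N)\le D_{1/\theta}(N)+1.
\end{equation}

We begin with a standard estimate for dilated functions.

\noindent{\bf Lemma 1} Let $I$ be a set of $T$ consecutive positive integers. For $m\in I$, let $g_m$ have period $1$ and mean zero, with $|\hat g_m(r)|\le\min(z,1/|r|)$ for $r\ne0$. Then
$$\int_0^1\Big|\sum_{m\in I}g_m(m\theta)\Big|^2d\theta\ll zT\log2T.$$

\noindent{\bf Proof} Let $d=\gcd(m,m')$. The inner product of $g_m(m\theta)$ and $g_{m'}(m'\theta)$ is $\sum_{r\ne0}\hat g_m(rm'/d)\overline{\hat g_{m'}(rm/d)}$. Since $\sum_{r\ne0}\min(z,1/|rs|)^2\le4z/s$ for $s>0$, this is at most $4zd/\sqrt{mm'}$ in absolute value. If $m\ne m'$ then $d<T$, and $I$ contains at most $2T/d$ multiples of $d$. So the integral is
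$$\ll zT+z\sum_{d<T}d\Big(\sum_{j\le2T/d}\frac1{\sqrt{jd}}\Big)^2\ll zT\log2T,$$
as stated. \qed

Taking $z=1$, we find for each $t$ some $\theta\in E$ with $|\sum_{m\le t}c_m\psi(m\theta)|\ll\lambda\sqrt{N\ell}$. Since $|F|\le\ell^2$ on $E$, it follows that
\begin{equation}\label{X}
|X(t)|\le N^{2/3}\qquad(1\le t\le N).
\end{equation}

The next lemma isolates a single term of the Fourier series of $\psi$, and shows that passing from $F$ to its extrema on short blocks does not disturb that term.

\noindent{\bf Lemma 2} Let $\ell^2\le P\le e^{\sqrt\ell}$ and $1\le H\le N/P^{60}$. Let $M$ be $M_T^+$ or $M_T^-$, where $T=1$ or $T\le H/P^{60}$. Fix a real $\beta$ and a sequence $u$ with $|u|\le1$ and $|\nabla u|\le P/H$. Then the following holds for all $\theta\in E$ outside a set of measure at most $1/P$. Whenever the integer $h$ satisfies $H\le|h|<2H$ and $\|h\theta+\beta\|\le P/H$, the sequence $V(t)=u(t)e(t(h\theta+\beta))$ satisfies
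$$\Big|\langle M(\cdot,\theta),\nabla V\rangle-\frac1{2\pi ih}\sum_{m=1}^Nc_mu(m)e(m\beta)\Big|\le\frac N{PH}.$$

\noindent{\bf Proof} Put $\Delta=P^{14}/(NH)$. Consider the pairs $(\theta,\theta')\in E^2$ for which $\delta=\theta-\theta'$ lies in $(0,\Delta)$. Call a quantity {\em acceptable} if its largest absolute value over the admissible $h$ (zero if there are none) has integral $O(\Delta P^{-4}N/H)$ over these pairs.

It is enough to show that the difference in the lemma is acceptable. Indeed, suppose the lemma fails on a set of measure greater than $1/P$. Cut $[0,1]$ into at most $2/\Delta$ intervals of length at most $\Delta$. By the Cauchy--Schwarz inequality, the pairs from that set have measure $\gg\Delta P^{-2}$, so they alone contribute $\gg\Delta P^{-3}N/H$.

Put $n_m=\lfloor m\theta\rfloor-\lfloor m\theta'\rfloor$ and $Y(t)=\sum_{m\le t}c_m(m\delta-n_m)$. Then $F(t,\theta)-F(t,\theta')=\delta X(t)+Y(t)$, and $Y=O(\ell^2)$ by (\ref{X}). Define $r$ by
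$$M(t,\theta)=r(t)+M(t,\theta')+Y(t).$$
We pair the three terms with $\nabla V$ in turn, noting that $|\nabla V|\ll P/H$.

If $T=1$, then $r=\delta X$, and $\langle r,\nabla V\rangle$ is acceptable by (\ref{X}). Let $T>1$. Both $\delta X(t)$ and $\delta\sum_{m\le t}mc_m$ are $O(N\Delta)$. Hence $r=O(N\Delta)$ on any block where all the $n_m$ vanish. The other blocks contain at most $T\sum n_m$ points, and there $r=O(\ell^2)$. For fixed $\delta$, the mean of $n_m$ over $\theta\in[0,1]$ is $m\delta$. So the integral to be estimated is $\ll\Delta\cdot\ell^2TN^2\Delta\cdot P/H$, and $\langle r,\nabla V\rangle$ is again acceptable.

For the second term, observe that if $|a_t|\le a$, then Parseval's identity gives
\begin{equation}\label{pars}
\frac1\Delta\int_0^\Delta\Big|\sum_{t=1}^Na_te(th\delta)\Big|d\delta\le\Big(\frac{Na^2}{|h|\Delta}\Big)^{1/2}\le\frac{Na}{P^7}.
\end{equation}
Fix $\theta'$ and $h$. With $\xi=h\theta'+\beta+h\delta$ we have
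$$\nabla V(t)=e(t\xi)\big(\nabla u(t)+(1-e(\xi))u(t+1)\big),$$
and $|1-e(\xi)|\ll P/H$ when $h$ is admissible. By (\ref{pars}), the integral of $|\langle M(\cdot,\theta'),\nabla V\rangle|$ over the relevant $\delta$ is $\ll\Delta\ell^2P^{-6}N/H$. Only those $h$ with $\|h\theta'+\beta\|\le2P/H$ occur, and their number has integral $O(P)$ over $\theta'$. So this term is acceptable.

For the third term put $b_m=c_mu(m)e(m\beta)$. Summation by parts gives
$$\langle Y,\nabla V\rangle=\delta\sum_mmb_me(hm\theta)-\sum_mb_mn_me(hm\theta)+O(\ell^2).$$
For fixed $\delta$, the maximum over $h$ of the first expression on the right has $L^2$ norm $\ll\Delta N^{3/2}H^{1/2}=P^{14}\sqrt{N/H}$ in $\theta$. It is acceptable because $N/H\ge P^{60}$.

Next, $n_m$ counts the points $x\equiv m\theta\pmod1$ in $[0,m\delta)$, and $e(hx)=e(hm\theta)$ at each of them. The number of such points in $[0,z)$, less $z$, is $\psi(m\theta-z)-\psi(m\theta)$. Put
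$$A(z)=\sum_mb_m\big(\psi(m\theta-\min(z,m\delta))-\psi(m\theta)\big).$$
Integration by parts yields
$$\Big|\sum_mb_m\Big(n_me(hm\theta)-\int_0^{m\delta}e(hx)\,dx\Big)\Big|\le|A(N\Delta)|+4\pi H\int_0^{N\Delta}|A(z)|\,dz.$$
The right side does not involve $h$. By Lemma 1, its integral over $\theta$ is $\ll P^{14}\sqrt{N^2\Delta\ell}\le P^{22}\sqrt{N/H}$, so it is acceptable. What remains is
$$-\sum_mb_m\int_0^{m\delta}e(hx)\,dx=\frac1{2\pi ih}\sum_mb_m-\frac1{2\pi ih}\sum_mb_me(mh\delta).$$
The first sum is the main term. The second is acceptable by (\ref{pars}) and the same count of the values of $h$. \qed

For $\beta\in\frac1N\mathbb Z/\mathbb Z$, let $\hat c(\beta)=N^{-1}\sum_{m=1}^Nc_me(-m\beta)$. Our first use of Lemma 2 shows that few frequencies matter.

\noindent{\bf Lemma 3} There is a set $S=-S$ of at most $K_1^{O(1)}$ frequencies such that $\sum_{\beta\notin S}|\hat c(\beta)|^2\le K_1^{-2}$.

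\noindent{\bf Proof} Put $R=K_1^5$ and $P=R^2$. For a dyadic arc $I=[j/T,(j+1)/T)$, where $T\le N/P^{60}$ is a power of $2$, let $\sigma(I)=\sum_{\gamma\in I}|\hat c(\gamma)|^2$. Call $I$ {\em heavy} if $\sigma(I)\ge R^{-3/2}$. We claim that there are fewer than $R$ heavy arcs of each length.

Granting this, let $S$ consist of the frequencies in the heavy arcs of length $P^{60}/N$, together with their negatives. Then $|S|\le2RP^{60}$. Every other frequency lies in a maximal dyadic arc that is not heavy. There are at most $2R$ such arcs of each length, so their total mass is $O(\ell R^{-1/2})$, which is less than $K_1^{-2}$.

Suppose, then, that we have $R$ heavy arcs of length $1/T$. We first show that a small multiple of $\theta$ usually lands in one of them, by a second moment argument in the spirit of Alon and Peres [10]. Let $H_0=\ell^3T/R$, and let $A$ be $R/T$ times the number of primes $p\le H_0$. Then $A\gg\ell^2$. Let $f$ be the indicator of the union of the arcs, minus $R/T$. We have $\sum|\hat f(r)|^2\le R/T$ and $|\hat f(r)|\le R/|r|$. A non-zero integer $n$ has at most $\log_2|n|$ prime factors, so
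$$\int_0^1\Big|\sum_{p\le H_0}f(p\theta)\Big|^2d\theta\le\sum_{p\le H_0}\sum_{r\ne0}|\hat f(r)|^2\log_2|pr|\ll\ell A.$$
If no $p\theta$ lies in one of the arcs, the sum over $p$ equals $-A$. This therefore happens on a set of measure $O(1/\ell)$.

For each of our arcs $I=[-\beta,-\beta+1/T)$, let
$$u(t)=\ell^{-2}\sum_{\gamma\in I}\overline{\hat c(\gamma)}\,e(-t(\beta+\gamma)).$$
The usual bound for the Dirichlet kernel gives $|u(t)|\ll1/\ell$ for all real $t$, and then Bernstein's inequality gives $|\nabla u|\ll1/(\ell T)$. Apply Lemma 2 with $M=F$ to each of these $u$ and each power of two $H\le H_0$. The exceptional sets have total measure $O(R\ell/P)$.

As $\mu(E)\ge\lambda^{-2}$, there exist $\theta\in E$, a positive integer $h\le H_0$ and a heavy arc $I$ containing $h\theta$ for which the conclusion of Lemma 2 holds. Its main term has absolute value $N\sigma(I)/(2\pi h\ell^2)$. All the frequencies $h\theta-\gamma$ of $V$ are within $1/T$ of an integer, so $|\langle F,\nabla V\rangle|\ll N\sqrt{\sigma(I)}/T$ by Cauchy--Schwarz and Parseval. Hence
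$$\sigma(I)\ll\frac{\ell^2}{R^2}+\frac{\ell^5\sqrt{\sigma(I)}}R.$$
This gives $\sigma(I)\ll\ell^{10}R^{-2}$, and $I$ is not heavy after all. \qed

For $\beta\in S$ put $a_\beta=N|\hat c(\beta)|^2/W$. Then $a_\beta=a_{-\beta}\ge0$ and $\sum a_\beta=1-o(1)$. Define
$$G_H(\theta)=\sum_{H<h\le HK_3}\frac1h\sum_{\beta\in S}a_\beta\cot\pi(h\theta+\beta).$$
Part (a) of the next lemma is Boole's theorem [1]; see also Letac [7]. We include the proof, since it is needed for part (b).

\noindent{\bf Lemma 4} Let $\theta$ be uniformly distributed in $[0,1]$.

(a) A finite sum $G(\theta)=\sum x_{h,\beta}\cot\pi(h\theta+\beta)$, with positive integers $h$ and non-negative coefficients of total $L>0$, has the Cauchy density $L/(\pi(L^2+x^2))$.

(b) Let $H\ge1$ and $HK_2K_3\le H^*\le N/K_3$. Let $f_1,f_2$ be real, piecewise continuous functions whose suprema in absolute value and total variations are $O(\ell)$. Then $f_1(G_H)$ and $f_2(G_{H^*})$ have covariance $O(1/K_1)$.

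\noindent{\bf Proof} The function $G$ maps the upper half-plane into the lower one. Let $f$ be bounded and piecewise continuous, and let $\tilde f$ be its Poisson extension to the lower half-plane. Then $\tilde f\circ G$ is bounded and harmonic, with boundary values $f\circ G$ almost everywhere. So, with $p_y$ the Poisson kernel,
\begin{equation}\label{pois}
p_y*(f\circ G)(\theta)=\tilde f(G(\theta+iy)).
\end{equation}
Letting $y\to\infty$ gives $\int_0^1f(G(\theta))\,d\theta=\tilde f(-iL)$, which is (a).

For (b), take $y=1/(K_2K_3^2H^2)$. The function $G_H$ has at most $|S|K_3^2H^2$ poles in a period and is monotone between them. Thus $f_1(G_H)$ has variation $O(\ell|S|K_3^2H^2)$ over a period. Convolution with $p_y$ changes it in $L^1$ by $O(y\log(1/y))$ times this variation, that is, by $O(\ell^2|S|/K_2)$.

Let $L\sim\log K_3$ be the total of the coefficients of $G_{H^*}$. From $\cot\pi z=-i-2i\sum_{d\ge1}e(dz)$, valid in the upper half-plane, we obtain
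$$\int_0^1|G_{H^*}(\theta+iy)+iL|^2d\theta\ll\sum_{h,h'}\frac1{hh'}\sum_{\substack{n\ge1\\h\mid n,\ h'\mid n}}e^{-4\pi ny}\ll\frac1y\sum_{h,h'}\frac{\gcd(h,h')}{(hh')^2},$$
where $H^*<h,h'\le N$. The sum of $h^{-2}$ over the multiples $h>H^*$ of $d$ is $O(1/(dH^*))$. So the last expression is $\ll\ell/(y(H^*)^2)\le\ell/K_2$.

A bounded harmonic function satisfies $|\tilde f_2(z)-\tilde f_2(-iL)|\ll\sup|f_2|\cdot|z+iL|/L$. By (\ref{pois}), $p_y*f_2(G_{H^*})$ is therefore within $O(\ell^2K_2^{-1/2})$ of its mean in $L^1$. Since convolution with $p_y$ is self-adjoint, the covariance is $O(\ell^3|S|/K_2+\ell^3K_2^{-1/2})$. \qed

We can now bound the increments of $\Phi$ from below.

\noindent{\bf Lemma 5} Let $H$ be a power of $2$ with $K_6\le H\le N/K_6$. There is a function $\mathcal R_H\ge0$ with $\int_E\min(\mathcal R_H,\ell)\,d\theta\ll\lambda^6$ such that, on $E$,
$$\Phi(HK_6)-\Phi(H/K_6)\ge\frac\kappa\pi|G_H|-\mathcal R_H.$$

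\noindent{\bf Proof} Call a function $Z$ of $\theta$ {\em small} if $\int_E\min(|Z|/W,\ell)\,d\theta\ll\lambda^6$. A sum of boundedly many small functions is small, and values on a set of measure $O(1/\ell)$ do not matter. Each of the following conditions makes $Z$ small:
$$\int_E|Z|\ll\frac{N\ell^2}{K_1};\qquad\int_E|Z|\ll\lambda^5W;\qquad\mu\{|Z|>yW\}\ll\frac{\lambda^5}y\ \mbox{ for all }y>0.$$

We first construct non-negative test sequences. Extend $c$ and $w$ to $\mathbb Z$ with period $N$. Put $H'=HK_3$ and $U=HK_1^3$, and let $b$ run over the multiples of $U$. With $q(j)=\max(0,1-|j|/U)$ we have $\sum_bq(j-b)=1$. Define
$$W_b=\sum_tq(t-b)w_t,\qquad\nu_b(t)=\frac{q(t-b)w_t}{W_b}.$$
Each $\nu_b$ is a probability distribution on $|t-b|<U$, with $\nu_b\ll K_1/U$, and $\sum_bW_b\nu_b=w$. Let $\phi_L\ge0$ be the Fej\'er kernel, with $\hat\phi_L(h)=\max(0,1-|h|/L)$. For a sequence $f$, set
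$$\rho_L[f](t)=\sum_b\nu_b(t)\sum_jq(j-b)f_j\phi_L(j\theta),\qquad\rho[f]=\rho_{H'}[f]-\rho_H[f].$$

Let $f$ be either of the non-negative sequences $c^2\pm\kappa c$. Then $\rho_L[f]\ge0$. As $c$ has bounded sums over intervals of length at most $N$,
\begin{equation}\label{mass}
\sum_jq(j-b)f_j=W_b+O(U/K_1).
\end{equation}
Suppose that $LK_1^3\le T\le N$, and that $g$ is a bounded sequence supported on $O(T)$ consecutive integers. Lemma 1, applied to positive and negative $j$ separately, gives
\begin{equation}\label{fej}
\int_0^1\Big|\sum_jg_j(\phi_L(j\theta)-1)\Big|d\theta\ll\sqrt{LT\ell}+L\ll\frac T{K_1}.
\end{equation}
Use (\ref{fej}) first with $L=H$ and $g_j=q(j-b)f_j$. Use it next with $L=H'$ and $g_j=f_j\sum_bq(j-b)\nu_b(I)$, where $I$ is a block of length $HK_6$. Together with (\ref{mass}), this shows that
$$\sum_{t=1}^N|\rho_H[f](t)-w_t|\qquad\mbox{and}\qquad\sum_I\Big|\sum_{t\in I}(\rho_{H'}[f](t)-w_t)\Big|$$
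both have integral $O(N/K_1)$.

Write $M^\pm=M^\pm_{H/K_6}$. Up to small errors, we may thus replace $w$ by $\rho_H[f]$ in $\langle w,M^\pm\rangle$, and by $\rho_{H'}[f]$ in $\langle w,M^\pm_{HK_6}\rangle$. Since $\rho_{H'}[f]\ge0$, $M^+_{HK_6}\ge M^+$ and $M^-_{HK_6}\le M^-$, we obtain, up to small errors,
\begin{equation}\label{test}
\begin{aligned}
\langle w,M^+_{HK_6}-M^+\rangle&\ge\langle\rho[f],M^+\rangle,\\
\langle w,M^-_{HK_6}-M^-\rangle&\le\langle\rho[f],M^-\rangle.
\end{aligned}
\end{equation}

Let $c'_j=\sum_{\beta\in S}\hat c(\beta)e(j\beta)$, a real sequence, and let $f'=(c')^2\pm\kappa c'$. By Lemma 3 and Cauchy--Schwarz, the sum of $|f-f'|$ over a period is $O(N/K_1)$. Now $\phi_L(j\theta)$ has integral $1$ for $j\ne0$, and the term $j=0$ contributes at most $\ell^2H'K_1^{O(1)}$ to $\langle\rho[f-f'],M^\pm\rangle$. So we may replace $f$ by $f'$ in (\ref{test}), with a small error. The sequence $f'$ is a combination of $K_1^{O(1)}$ characters $e_\beta(j)=e(j\beta)$ of period $N$, with bounded coefficients.

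Our next task is to evaluate $\langle\rho[e_\beta],M^\pm\rangle$. Put $\bar\nu_b(t)=\sum_{s\ge t}\nu_b(s)$, and define
$$k(j,t)=\sum_bq(j-b)\big(\bar\nu_b(t)-{\bf1}_{j\ge t}\big),$$
$$u_\xi(t)=\frac1{1-e(\xi)}+\sum_jk(j,t)e((j-t)\xi),\qquad V_\xi(t)=u_\xi(t)e(t\xi).$$
Only those $b$ with $|t-b|<U$ contribute to $k(j,t)$. Hence $k(j,t)=0$ for $|j-t|\ge2U$, and $|k|\le1$ always. Directly from the definitions,
\begin{equation}\label{dV}
\nabla V_\xi(t)=\sum_b\nu_b(t)\sum_jq(j-b)e(j\xi)=\phi_U(\xi)\sum_b\nu_b(t)e(b\xi).
\end{equation}
Therefore $\rho[e_\beta]=\sum_{0<|h|<H'}\omega_h\nabla V_{h\theta+\beta}$, where $\omega_h=\hat\phi_{H'}(h)-\hat\phi_H(h)\in[0,1]$.

For $\xi$ in the upper half-plane, $V_\xi(t)=\phi_U(\xi)\sum_b\bar\nu_b(t)e(b\xi)$. It follows, there and by continuity for real non-integral $\xi$, that
$$(1-e(U\xi))V_\xi(t)=\phi_U(\xi)\sum_b\big(\bar\nu_b(t)-\bar\nu_{b-U}(t)\big)e(b\xi).$$
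This sum has at most three non-zero terms, and $\phi_U(\xi)=\sin^2(\pi U\xi)/(U\sin^2\pi\xi)$. With (\ref{dV}), we conclude that
\begin{equation}\label{decay}
|u_\xi(t)|\ll\frac1{U\|\xi\|^2},\qquad\sum_{t=1}^N|\nabla V_\xi(t)|\ll\frac N{U^2\|\xi\|^2}.
\end{equation}

We claim that the sum of the errors
$$\Big|\langle M^\pm,\nabla V_\xi\rangle-\frac1{2\pi ih}\sum_{m=1}^Nc_mu_\xi(m)e(m\beta)\Big|,\qquad\xi=h\theta+\beta,$$
over $0<|h|<H'$ and the frequencies $\beta$ of $f'$, is small. Call $(h,\beta)$ {\em resonant} if $\|\xi\|\le K_4/H$. By (\ref{decay}), the other pairs contribute at most $N\ell^2K_1^{O(1)}K_3/K_4$ to the integral over $E$, so their contribution is small.

Each $\xi$ is uniformly distributed modulo $1$. Taking first moments, we see that outside a set of measure $K_1^{O(1)}K_3/K_4$ there are at most $K_4^2$ resonant pairs, and all of them have $|h|\ge H/K_4^2$ and $\|\xi\|\ge1/(HK_4)$. Reducing modulo $1$, we need only consider
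$$1/(HK_4)\le|\xi|\le K_4/H.$$
Let $v_\xi(t)=u_\xi(t)-e(\xi)u_\xi(t+1)=e(-t\xi)\nabla V_\xi(t)$. In this range, the definition of $u_\xi$ and (\ref{dV}) give
$$|u_\xi|\ll HK_4,\qquad|\partial_\xi u_\xi|\ll H^2K_4^2,\qquad|v_\xi|\ll K_1,\qquad|\partial_\xi v_\xi|\ll HK_4,$$
and hence $|\nabla u_\xi|\ll K_4^2$.

Choose $O(K_4^{11})$ points $\zeta$ in the range, such that each $\xi$ is within $1/(HK_4^{10})$ of one of them. Apply Lemma 2, with $P=K_5$ and $u=u_\zeta/(HK_4^2)$, to every $\zeta$, every $\beta$, and every dyadic range of $|h|$ between $H/K_4^2$ and $H'$. The exceptional sets have total measure $K_4^{O(1)}/K_5$. Outside them, each resonant pair satisfies
$$\Big|\big\langle M^\pm,\nabla\big(u_\zeta(t)e(t\xi)\big)\big\rangle-\frac1{2\pi ih}\sum_mc_mu_\zeta(m)e(m\beta)\Big|\le\frac{NK_4^4}{K_5}.$$
Take the $\zeta$ nearest to $\xi$, and replace $u_\zeta$ by $u_\xi$. The second term changes by $O(NK_4^{-6})$. The first changes by $O(N\ell^2K_4^{-9})$, because
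$$\nabla\big(u_\zeta(t)e(t\xi)\big)=e(t\xi)\big(v_\zeta(t)+(e(\zeta)-e(\xi))u_\zeta(t+1)\big).$$
So the resonant pairs contribute $O(NK_4^{-4})$ in all, and the claim is proved.

Thus both $\langle\rho[f'],M^+\rangle$ and $\langle\rho[f'],M^-\rangle$ differ by a small function from $\Lambda(f')$, where $\Lambda$ is the linear functional with
$$\Lambda(e_\beta)=\sum_{h\ne0}\frac{\omega_h}{2\pi ih}\sum_{m=1}^Nc_mu_{h\theta+\beta}(m)e(m\beta).$$
Use one choice of $f$ in the first line of (\ref{test}) and the other in the second, and subtract. The terms $\Lambda((c')^2)$ cancel. Either order may be used, and $\Lambda(c')$ is real, as (\ref{split}) below shows. Hence, up to a small error,
\begin{equation}\label{gain}
W\big(\Phi(HK_6)-\Phi(H/K_6)\big)\ge2\kappa|\Lambda(c')|.
\end{equation}

Finally we compute $\Lambda(c')$. We have $1/(1-e(\xi))=\frac12+\frac i2\cot\pi\xi$ and $\hat c(\beta)\sum_mc_me(m\beta)=Wa_\beta$. Pairing $h$ with $-h$, we get
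\begin{equation}\label{split}
\begin{aligned}
\Lambda(c')={}&\frac W{2\pi}\sum_{h>0}\frac{\omega_h}h\sum_{\beta\in S}a_\beta\cot\pi(h\theta+\beta)\\
&+\sum_{h>0}\frac{\omega_h}{\pi h}\sum_{m=1}^N\sum_jc_mc'_jk(j,m)\sin2\pi h(j-m)\theta.
\end{aligned}
\end{equation}
Since $\sum_{h>0}|\omega_h-{\bf1}_{H<h\le H'}|/h\le2$, the first line differs from $WG_H/(2\pi)$ by a small function. This follows from Lemma 4(a), applied separately to the positive and negative coefficients of the difference. In view of (\ref{gain}), it only remains to show that the second line is small.

Put $J=UK_1$ and split $\omega_h$ into $\hat\phi_{H'}(h)-\hat\phi_J(h)$ and $\omega'_h=\hat\phi_J(h)-\hat\phi_H(h)$. For the first part,
$$\sum_{h>0}\frac{\hat\phi_{H'}(h)-\hat\phi_J(h)}{\pi h}\sin2\pi hx=(\psi*\phi_J-\psi*\phi_{H'})(x).$$
This vanishes at $0$. It has $L^1$ norm $O(\ell/J)$, because $\psi-\psi*\phi_L$ has $L^1$ norm $\ll\int_0^1\phi_L(y)\|y\|\,dy\ll(\log L)/L$. Also $\sum_{m,j}|c_mc'_jk(j,m)|\le4UW$ by Cauchy--Schwarz. So the first part has $L^1$ norm $O(W\ell/K_1)$.

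For the second part, $\omega'_h\ge0$ and $\sum_{h>0}\omega'_h/h\le1+\log(J/H)\ll\lambda^5$. For $j\ne m$,
$$k(j,m)=\sum_{b:\,|m-b|<U}q(j-b)\Big(\bar\nu_b(m)-\frac12-\frac12\sgn(j-m)\Big).$$
Given real numbers $g_b(m)$ of absolute value at most $1$, let
$$Z_g(y)=\sum_b\Big(\sum_{\substack{1\le m\le N\\|m-b|<U}}c_mg_b(m)e(-my)\Big)\Big(\sum_jq(j-b)c'_je(jy)\Big).$$
By Cauchy--Schwarz and Parseval, $Z_g$ has $L^1$ norm $O(W)$. So the function $Z_g^*(\theta)=\sum_{h>0}\omega'_hZ_g(h\theta)/(\pi h)$ has $L^1$ norm $O(\lambda^5W)$.

The terms $\bar\nu_b(m)-\frac12$ contribute the imaginary part of such a function, which is small. The conjugate function of $\cos2\pi hd\theta$ is $\sgn(d)\sin2\pi hd\theta$. Hence the remaining terms contribute $-\frac12$ times the conjugate function of the real part of $Z_1^*$. Kolmogorov's inequality [3, Chapter IV] states that the conjugate of an integrable function $Z$ exceeds $y$ in absolute value on a set of measure $O(y^{-1}\int|Z|)$. So this contribution is small as well. \qed

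We now add up the increments. Let $H_k=K_6(K_2K_3)^k$, where $k\ge0$ runs over the indices with $H_k\le N/K_6$. Their number is asymptotic to $\ell/\log K_3$, and so is $O(\ell\lambda^{-15})$. By Lemma 4(a), $G_{H_k}$ has a Cauchy distribution with parameter $L_k\sim\log K_3$, uniformly in $k$. Thus $\sum L_k\sim\ell$.

Let $Y_k=|G_{H_k}|$ when $\lambda^{40}\le|G_{H_k}|\le\ell/\lambda$, and $Y_k=0$ otherwise. From the Cauchy density,
$$\int_0^1Y_k\,d\theta\sim\frac2\pi L_k\lambda,\qquad\int_0^1Y_k^2\,d\theta\le\frac{L_k\ell}\lambda,\qquad\mu\{Y_k\ne0\}\ll\lambda^{-25}.$$
So $\sum Y_k$ has mean $(2/\pi+o(1))\ell\lambda$ and, by Lemma 4(b), variance $O(\ell^2/\lambda)$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\sum_kY_k\ge(2/\pi-\epsilon/2)\ell\lambda
\end{equation}
outside a set of measure $O(\lambda^{-3})$.

Say that $k$ and $k'$ are {\em neighbours} if $0<|k-k'|\le\lambda^{16}$. If two distinct indices are not neighbours, their ranges $[H_k/K_6,H_kK_6]$ are disjoint. Put
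$$Z=\sum_{k,k'\ {\rm neighbours}}Y_k{\bf1}_{Y_{k'}\ne0}+\sum_k\min(\mathcal R_{H_k},\ell).$$
Lemmas 4(b) and 5 give
$$\int_EZ\,d\theta\ll\ell\lambda\cdot\lambda^{16}\lambda^{-25}+\frac{\ell^2}{K_1}+\ell\lambda^{-15}\lambda^6\ll\ell\lambda^{-8}.$$
Since $\mu(E)\ge\lambda^{-2}$, some $\theta\in E$ satisfies both (\ref{cheb}) and $Z\le\ell$.

For this $\theta$, keep the indices $k$ such that $Y_k\ne0$ and $Y_{k'}=0$ for every neighbour $k'$. The increment of $\Phi$ over the range of $k$ is non-negative, and $\kappa Y_k/\pi\le\ell$. So by Lemma 5 the increment is at least $\kappa Y_k/\pi-\min(\mathcal R_{H_k},\ell)$. The ranges we have kept are disjoint, and (\ref{ends}) yields
$$D_{1/\theta}(N)+1\ge\Phi(N)\ge\frac\kappa\pi\sum_kY_k-Z\ge\Big(\frac{2\kappa}{\pi^2}-\frac\epsilon2\Big)\ell\lambda-\ell.$$
For large $N$ this contradicts $\theta\in E$, and the Main Lemma is proved. \qed

\noindent{\bf References}

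\noindent 1. G. Boole, {\em On the comparison of transcendents, with certain applications to the theory of definite integrals}. Philosophical Transactions of the Royal Society of London 147, 1857.

\noindent 2. J. W. S. Cassels, {\em An Introduction to Diophantine Approximation}. Cambridge University Press, 1957.

\noindent 3. A. Zygmund, {\em Trigonometric Series}, second edition. Cambridge University Press, 1959.

\noindent 4. K. F. Roth, {\em Remark concerning integer sequences}. Acta Arithmetica 9, 1964.

\noindent 5. W. M. Schmidt, {\em Irregularities of distribution VI}. Compositio Mathematica 24, 1972.

\noindent 6. W. M. Schmidt, {\em Irregularities of distribution VII}. Acta Arithmetica 21, 1972.

\noindent 7. G. Letac, {\em Which functions preserve Cauchy laws?} Proceedings of the American Mathematical Society 67, 1977.

\noindent 8. J. Beck, {\em Balancing families of integer sequences}. Combinatorica 1, 1981.

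\noindent 9. J. Beck, {\em On irregularities of $\pm1$-sequences}. \"Osterreich. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. II 195, 1986.

\noindent 10. N. Alon and Y. Peres, {\em Uniform dilations}. Geometric and Functional Analysis 2, 1992.

\noindent 11. J. Matou\v{s}ek and J. Spencer, {\em Discrepancy in arithmetic progressions}. Journal of the American Mathematical Society 9, 1996.

\noindent 12. R. Hochberg, {\em Large discrepancy in homogeneous quasi-arithmetic progressions}. Combinatorica 26, 2006.

\noindent 13. S. Vijay, {\em On the discrepancy of quasi-progressions}. Electronic Journal of Combinatorics 15, R104, 2008.

\noindent 14. T. Tao, {\em The Erd\H{o}s discrepancy problem}. Discrete Analysis, Paper 1, 2016.

\noindent 15. B. Borda, {\em Equidistribution of continued fraction convergents in ${\rm SL}(2,\mathbb Z_m)$ with an application to local discrepancy}. arXiv:2303.08504, 2023.

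\end{document}
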